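\documentclass[12pt,tightenlines,eqsecnum,nofootinbib,amsmath,amssymb,aps,prd]{revtex4}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{$T$ violation without conservation of overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ashtekar's analysis of $T$ violation dispenses with Hilbert spaces, but it requires the overlap between states to be symmetric and conserved in time. Non-linear quantum mechanics does not meet the second requirement. We remove both, asking only that their failure, however large, be regular in time. We show that $T$ invariance still forces a combination of four transition probabilities to have zero initial slope. For smooth flows and for non-linear Schr\"odinger equations the converse also holds. At finite times we obtain an inequality involving survival probabilities and one rate $\lambda$, which vanishes in Ashtekar's setting.

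The kaon and $B$-meson experiments then have different reach. The CPLEAR curves are reproduced exactly by a $T$-invariant non-linear equation, while the BaBar curves are incompatible with every regular $T$-invariant theory. With a symmetric overlap, imitating the $B$-meson curves to accuracy $\epsilon$ requires $\lambda$ of order $\Gamma/\sqrt{\epsilon}$, where $\Gamma$ is the decay rate, and this order is attained.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A measured asymmetry is evidence for $T$ violation only because some theorem says that it would vanish if $T$ were a symmetry. The evidence is therefore as general as that theorem. For neutral mesons the theorem is what Roberts \cite{roberts1} calls the \emph{Kabir principle} \cite{kabir}: under $T$-invariant dynamics, the transitions $a\to b$ and $Tb\to Ta$ are equally probable. Ashtekar \cite{ashtekar} proved it in a framework he named \emph{general mechanics}. This consists of a set of states, an invertible dynamics, and an overlap map that is symmetric, preserved by $T$, and conserved by the dynamics. (His treatment of $CP$ by the Curie principle uses no overlap and needs no extension.)

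As far as we know, this remains the most general form of the principle. Roberts \cite{roberts2} carried Wigner's criterion for $T$ violation over to general mechanics by adding a further conserved structure. More recent work relaxes other assumptions within linear quantum theory. Schwetz and Segarra \cite{schwetz} allow non-unitary mixing in a neutrino test. Miyazaki, Kuroiwa and Murao \cite{miyazaki} separate the $T$ violation of a quantum channel from its non-unitality. Liu \emph{et al.} \cite{liu} study the resources needed to certify the $T$ invariance of a unitary evolution, and give a short-time criterion for it.

However, conservation of the overlap is a strong assumption. By Wigner's theorem \cite{bargmann}, a bijection of the rays of a Hilbert space that preserves $|\langle a,b\rangle|^2$ comes from a unitary or anti-unitary operator. Hence no genuinely non-linear Schr\"odinger equation belongs to general mechanics, so long as probabilities are given by the Born rule. Similarly, on a curved space of states whose metric is determined by the overlap, only Killing flows are allowed. Thus the typical non-linear theory \cite{kibble,weinberg,schilling} is left out, although such theories were a principal motivation for \cite{ashtekar}.

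It is known that non-linear evolution changes overlaps \cite{mielnik}, and that non-linear optical devices can be non-reciprocal while respecting $T$ \cite{fernandes}. A simple example shows what this does to the Kabir principle. Take a two-level system with Hamiltonian $\frac{\omega}{2}(\sigma_x\sin\theta+\sigma_z\cos\theta)$, where $\theta$ is a smooth function of $z=\langle\sigma_z\rangle$. Let $\theta=\theta_+$ for $z\ge\frac12$ and $\theta=\theta_-$ for $z\le-\frac12$, with $0<\theta_\pm\le\pi/6$. Let $T$ be complex conjugation. It preserves $z$ and the Hamiltonian is real, so $T$ is a symmetry. The states with $z=\pm1$ are fixed by $T$, and their orbits stay in the regions $\pm z\ge\frac12$. The probabilities of the two transitions between them are therefore $\sin^2\theta_\pm\,\sin^2(\omega t/2)$. For $\theta_+\ne\theta_-$ we have a time-independent relative asymmetry, like the one seen by CPLEAR \cite{cplear}, with no $T$ violation at all.

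The purpose of this paper is to find a principle that does survive. In section \ref{s2} we introduce a framework in which the overlap need be neither conserved nor symmetric. In section \ref{s3} we derive the new principle, its converse, and a finite-time inequality. In section \ref{s4} we apply these to $B$ mesons and kaons, and construct models which show that the resulting bound cannot be improved by more than a constant factor.

\section{Regular Mechanics}
\label{s2}

We take dynamics to be a flow rather than a single map, since the experiments of interest are time-resolved. The kinematical assumptions are these:
\begin{itemize}
\item i) There is a set $\cS$ of states and a map $\cO:\cS\times\cS\to[0,1]$. The number $\cO(b,a)$ is the probability that the state $a$ passes the test for the state $b$.
\item ii) Dynamics is a one-parameter group $E_t$ of bijections of $\cS$. We write $a_t=E_ta$. For $t\ge0$ the transition probability is $P_t(a\to b)=\cO(b,a_t)$.
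\item iii) Time reversal is a map $T:\cS\to\cS$ with $T^2={\rm id}$ and $\cO(Tb,Ta)=\cO(b,a)$. It is a \emph{symmetry} if $TE_t=E_{-t}T$ for all $t$. A state is \emph{$T$-even} if $Ta=a$.
\end{itemize}
General mechanics would now add $\cO(b_t,a_t)=\cO(b,a)$ and $\cO(b,a)=\cO(a,b)$. We replace these equalities by two regularity conditions:
\begin{itemize}
\item iv) For all $a,b$ the \emph{drift}
\begin{equation}
D(b,a):=\frac{d}{ds}\,\cO(b_s,a_s)\Big|_{s=0}
\end{equation}
exists, and $D(b_s,a_{s'})$ is a continuous function of $(s,s')$.
\item v) For all $a,b$ the function $N_t(b,a):=\cO(b_t,a)-\cO(a,b_t)$ has a derivative $\dot N(b,a)$ at $t=0$.
\end{itemize}
We call a theory satisfying i)--v) \emph{regular}. General mechanics is the case $D=N=0$. The space $\cS$ is still only a set, and neither $D$ nor $N$ has to be small. Note that $\cO(b,a_t)$ itself need not be differentiable at $t=0$. This matters for unstable particles, for which it contains a factor $e^{-\Gamma|t|}$.

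When $\cO$ is symmetric, we measure the departure from general mechanics as follows. Set $d(a,a')=\sqrt{1-\cO(a,a')}$, and let $\lambda\in[0,\infty]$ be the least constant such that
\begin{equation}\label{lambda}
|D(b,a)-D(b',a')|\le\lambda\,[\,d(b,b')+d(a,a')\,]
\end{equation}
for all states. We call $\lambda$ the \emph{non-linearity rate}. Since $\cO$ is bounded, a constant drift must vanish. So $\lambda=0$ exactly when the overlap is conserved.

Here are three classes of regular theories, whose typical members lie outside general mechanics.

\emph{Smooth flows.} Let $\cS$ be a finite-dimensional manifold, let $\cO$ and $T$ be smooth, and let $E_t$ be the flow of any complete smooth vector field. Then iv) and v) are immediate. This covers arbitrary Hamiltonian flows on compact K\"ahler manifolds, as well as non-Hamiltonian flows and non-symmetric overlaps. We call the overlap \emph{non-degenerate} if $\cO(a,a)=1$ for all $a$ and the Hessian of $\cO(a,\cdot)$ at $a$ is non-degenerate. Minus this Hessian is then a Riemannian metric $g$. In quantum mechanics it is a multiple of the Fubini--Study metric.

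\emph{Non-linear Schr\"odinger equations.} Let $\cS$ be the set of projectors $\rho=\psi\psi^\dagger$ onto unit vectors of a Hilbert space, with $\cO(\rho,\rho')=\Tr\rho\rho'$. Then $d(\rho,\rho')$ is the operator norm $\|\rho-\rho'\|$. Let $T$ be anti-unitary with $T^2=\pm1$, and consider
\begin{equation}\label{nls}
i\dot\psi=\big(H+V(\rho)\big)\psi,\qquad \|V(\rho)-V(\rho')\|\le L\,d(\rho,\rho').
\end{equation}
Here $H$ is \emph{any} self-adjoint operator, and each $V(\rho)$ is bounded and self-adjoint. With $U_t=e^{-iHt}$, the equation is understood as
\[
i\dot\phi=U_{-t}V(\rho)U_t\,\phi,\qquad \phi=U_{-t}\psi .
\]
The right side is continuous in $t$ and locally Lipschitz in $\phi$, and the norm is conserved. So there is a unique global $C^1$ solution $\phi$, which defines $E_t$. The overlap of two solutions can be computed from their $\phi$'s. Hence it is differentiable, and
\begin{equation}
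D(\rho,\rho')=-i\Tr\big((V(\rho)-V(\rho'))\,[\rho,\rho']\big).
\end{equation}
The operator $H$ has dropped out. In trace norm, $\|[\rho,\rho']\|_1=2\sqrt{\cO(1-\cO)}\le1$ and $\|[\rho_1-\rho_2,\rho']\|_1\le2d(\rho_1,\rho_2)$. Since also $\|V(\rho_2)-V(\rho')\|\le L$, we find
\[
|D(\rho_1,\rho')-D(\rho_2,\rho')|\le L\,d(\rho_1,\rho_2)+2L\,d(\rho_1,\rho_2).
\]
As $D$ is symmetric and orbits are continuous, the theory is regular, with
\begin{equation}\label{3L}
\lambda\le3L .
\end{equation}
The reversed flow $E'_t:=TE_{-t}T$ solves (\ref{nls}) with $H'=THT^{-1}$ and $V'(\rho)=TV(T^{-1}\rho T)T^{-1}$. In particular, $T$ is a symmetry if $H'=H$ and $V'=V$.

\emph{Systems with an environment.} Let the states be density matrices $\rho$ of a system together with an arbitrary environment, with $T$ acting on each factor separately. Let $\cO(\rho,\rho')=\Tr\rho_{\rm sys}\rho'_{\rm sys}$ be the overlap of the reduced states. If the interaction $H_I$ between the two factors is bounded, the interaction picture gives
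\[
D(\rho,\rho')=-i\Tr\big((\rho'_{\rm sys}\otimes1)[H_I,\rho]\big)+(\rho\leftrightarrow\rho').
\]
This is continuous in trace norm, so the theory is regular, even though the system loses information to its environment.

\section{The Differential Kabir Principle}
\label{s3}

The quantity measured in a Kabir test is
\begin{equation}
\cA_t(a,b):=P_t(a\to b)-P_t(Tb\to Ta).
\end{equation}
We will also need its sum over a pair of states and the reversed pair,
\begin{align}\label{Q}
Q_t(a,b)&:=\cA_t(a,b)+\cA_t(Ta,Tb)\nonumber\\
&\phantom{:}=P_t(a\to b)-P_t(b\to a)+P_t(Ta\to Tb)-P_t(Tb\to Ta).
\end{align}
If $a$ and $b$ are $T$-even, $Q_t=2\cA_t$.

Suppose $T$ is a symmetry of a regular theory. Then
\[
P_t(Tb\to Ta)=\cO(Ta,Tb_{-t})=\cO(a,b_{-t})=\cO(b_{-t},a)-N_{-t}(b,a).
\]
Now let the pair $(b_{-t},a)$ evolve for a time $t$. It ends at $(b,a_t)$, where the overlap is $P_t(a\to b)$. By the group law, the rate of change of the overlap at the intermediate time $s$ is $D(b_{s-t},a_s)$. Therefore
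\begin{equation}\label{identity}
\cA_t(a,b)=\int_0^t D(b_{s-t},a_s)\,ds+N_{-t}(b,a).
\end{equation}
For $D=N=0$ this is Ashtekar's result. In general, iv) and v) show that $\cA_t$ has a right derivative at $t=0$, even if the individual probabilities do not:
\begin{equation}\label{slope}
\cA_t(a,b)=\cA_0(a,b)+t\,\big[D(b,a)-\dot N(b,a)\big]+o(t).
\end{equation}
The slope depends on the unknown theory. But we can use $T$ invariance a second time. Since $(Ta)_s=T(a_{-s})$, we have $\cO((Tb)_s,(Ta)_s)=\cO(b_{-s},a_{-s})$ and $N_s(Tb,Ta)=N_{-s}(b,a)$. Hence
\begin{equation}\label{odd}
D(Tb,Ta)=-D(b,a),\qquad \dot N(Tb,Ta)=-\dot N(b,a),
\end{equation}
and the unknown slope cancels in (\ref{Q}). We have obtained the \emph{differential Kabir principle}:

\medskip
\noindent{\bf (A)} \emph{If $T$ is a symmetry of a regular theory, then for all states $a,b$,}
\begin{equation}\label{principle}
Q_t(a,b)=Q_0(a,b)+o(t)\qquad (t\to0^+).
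\end{equation}
\emph{In particular, if $a$ and $b$ are $T$-even and $P_t(a\to b)-P_t(b\to a)$ has a non-zero initial slope, then $T$ is violated.}
\medskip

Since (\ref{principle}) keeps only one order in $t$, one might expect some violations of $T$ to escape it. We now show that none does, in either of the first two classes of section \ref{s2}. Assume (\ref{principle}) for all $a,b$, without assuming that $T$ is a symmetry. In terms of the reversed flow $E'_t=TE_{-t}T$,
\begin{equation}\label{Q2}
Q_t(a,b)=\cO(b,E_ta)+\cO(b,E'_{-t}a)-\cO(a,E_tb)-\cO(a,E'_{-t}b).
\end{equation}
We must show that $E'=E$.

Consider first a smooth flow with non-degenerate overlap. Let $Y$ be the vector field generating $E$ minus the one generating $E'$, and let $\partial_1,\partial_2$ denote derivatives in the two arguments of $\cO$. Then (\ref{principle}) reads
\begin{equation}\label{Y}
\partial_2\cO(b,a)\cdot Y(a)-\partial_2\cO(a,b)\cdot Y(b)=0 .
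\end{equation}
The overlap is maximal on the diagonal, so $\partial_2\cO(a,a)=0$. Differentiating along the diagonal gives $\partial_1\partial_2\cO=-\partial_2^2\cO=g$ there. Put $b=a+\alpha v$ in a chart. The left side of (\ref{Y}) becomes $2\alpha\,g(v,Y(a))+o(\alpha)$. Since $v$ is arbitrary, $Y=0$ and $E'=E$.

For equation (\ref{nls}) there is more to do, because $H$ and $H'$ might have different domains. Represent $a,b$ by unit vectors, and let $U'_t=e^{-iH't}$. Here $Q_0=0$. Since $V$ is uniformly bounded, dropping $V$ and $V'$ changes (\ref{Q2}) by $O(t)$. So $Q_t(a,b)=\langle b,Z_tb\rangle+O(t)$, where
\begin{equation}\label{Z}
Z_t=\big(U_t\,aa^\dagger U_{-t}-U_{-t}\,aa^\dagger U_t\big)-\big(U'_t\,aa^\dagger U'_{-t}-U'_{-t}\,aa^\dagger U'_t\big).
\end{equation}
Thus $\langle b,Z_tb\rangle/t$ is bounded on $0<t\le1$ for each $b$. Polarization and the uniform boundedness principle give $\|Z_t\|=O(t)$.

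If $a\in\Dom H$, the first bracket in (\ref{Z}) is $O(t)$, and so the second is too. The squared norm of the second bracket is
\[
1-|\langle a,U'_{2t}a\rangle|^2=\iint\big[1-\cos2t(x-y)\big]\,d\mu(x)\,d\mu(y),
\]
where $\mu$ is the spectral measure of $H'$ in the state $a$. Divide by $t^2$ and apply Fatou's lemma. It follows that $\mu$ has finite variance, so $a\in\Dom H'$. Hence $\Dom H\subset\Dom H'$. Since $T$ exchanges the two domains, they are equal.

On this common domain the orbits are differentiable at $t=0$. Put $Y_a=-i(H-H'+V-V')a$, with $V$ and $V'$ evaluated at $aa^\dagger$, and note that $\re\langle a,Y_a\rangle=0$. Take a unit vector $v\perp a$ in the domain, and set $b=a\cos\alpha+v\sin\alpha$ and $v'=-a\sin\alpha+v\cos\alpha$. The initial slope of (\ref{Q2}) is then
\[
\sin2\alpha\,\big[\re\langle v,Y_a\rangle+\re\langle v',Y_b\rangle\big].
\]
This vanishes by assumption. Letting $\alpha\to0$, and repeating the argument with $iv$, we get $\langle v,Y_a\rangle=0$. Such $v$ span a dense subspace of $a^\perp$, so $Y_a$ is parallel to $a$.

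Consequently, the component of $(H-H')a$ orthogonal to $a$ has norm at most $c=2\sup\|V\|$. Compress $H-H'$ to any two-dimensional subspace of the domain, and apply this bound to an equal superposition of the two eigenvectors. The eigenvalues are seen to differ by at most $2c$. So any two expectation values of $H-H'$ differ by at most $2c$, and $H-H'$ is bounded. By continuity, $Y_a$ is then parallel to $a$ for every unit vector. The equations for $E$ and $E'$ thus differ by a real multiple of $\psi$, which affects only the phase. Again $E'=E$. To summarize:

\medskip
\noindent{\bf (B)} \emph{For a smooth flow with non-degenerate overlap, and for every equation of the form (\ref{nls}), $T$ is a symmetry if and only if (\ref{principle}) holds for all pairs of states.}
\medskip

An experiment cannot take the limit $t\to0$, so we also need a bound on the remainder. Let $\cO$ be symmetric, let $\lambda<\infty$, and suppose again that $T$ is a symmetry. Define
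\begin{equation}
\delta_a(s):=\sqrt{1-P_s(a\to a)} .
\end{equation}
Then $d(a_s,a)=\delta_a(s)$ and, by $T$ invariance, $d(b_{-s},b)=\delta_{Tb}(s)$. So (\ref{lambda}) gives $|D(b_{s-t},a_s)-D(b,a)|\le\lambda[\delta_{Tb}(t-s)+\delta_a(s)]$. Inserting this in (\ref{identity}), we find
\begin{equation}
|\cA_t(a,b)-tD(b,a)|\le\lambda\int_0^t(\delta_a+\delta_{Tb})\,ds .
\end{equation}
The same inequality holds for $(Ta,Tb)$, and by (\ref{odd}) the terms in $D$ cancel when the two are combined. Thus:

\medskip
\noindent{\bf (C)} \emph{If $T$ is a symmetry of a regular theory with symmetric overlap and finite non-linearity rate $\lambda$, then $|Q_t(a,b)|\le\lambda\int_0^t(\delta_a+\delta_b+\delta_{Ta}+\delta_{Tb})\,ds$ for all $a,b$ and all $t\ge0$. For $T$-even states this reads}
\begin{equation}\label{ineq}
|P_t(a\to b)-P_t(b\to a)|\le\lambda\int_0^t\Big[\sqrt{1-P_s(a\to a)}+\sqrt{1-P_s(b\to b)}\Big]ds .
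\end{equation}
\medskip

Apart from $\lambda$, everything in (\ref{ineq}) is an observable probability. No bound on the energy enters, and nothing need be known about the decay products.

Three remarks are in order.

1) For $T$-even states, $T$ invariance makes $\cO(b,a_t)$ an even function of $t$. This familiar fact underlies the test of \cite{schwetz}. If the function is differentiable at $t=0$, each probability has zero slope separately. That argument fails for exponentially decaying particles, where the slopes are non-zero even when $T$ is a symmetry. Identity (\ref{identity}) shows that they cancel in the difference, whether or not the dynamics is linear.

2) Statement (A) also covers electric dipole moments. Let $a$ and $b$ be spin-$\frac12$ states along $+x$ and $+y$, so that $Ta$ and $Tb$ point along $-x$ and $-y$. Precession at frequency $\omega$ about an electric field along $z$ gives $Q_t=2\sin\omega t$. This would establish $T$ violation in any regular theory, without the conserved complex-valued map or the non-degeneracy assumption of \cite{roberts2}.

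3) The proofs apply to any time-reversing map satisfying iii), and hence to $\Theta=CPT$. If $\cO$ is symmetric and equals $1$ on the diagonal, then $D(a,a)=0$. So (\ref{slope}) gives $P_t(a\to a)-P_t(\Theta a\to\Theta a)=o(t)$. For exponential decays, the equality of particle and antiparticle lifetimes \cite{lz} therefore remains a consequence of $CPT$ invariance under non-linear dynamics.

\section{Weak Interactions and the Differential Principle}
\label{s4}

As in \cite{ashtekar}, we take as given which states an experiment prepares and tests for, and how $T$ acts on them. All the meson states named below are taken to be $T$-even.

Following a proposal of Ba\~nuls and Bernab\'eu \cite{banuls}, BaBar \cite{babar} compared the two transitions between the flavor state $a=\bar B^0$ and the $CP$-tagged state $b=B_-$. With the small width difference neglected, the standard curves are
\begin{align}\label{Bcurves}
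P_t(a\to b)&=\tfrac12e^{-\Gamma t}(1+S\sin\Delta m\,t),&
P_t(a\to a)&=e^{-\Gamma t}\big(1-\sin^2\tfrac{\Delta m\,t}{2}\big),\nonumber\\
P_t(b\to a)&=\tfrac12e^{-\Gamma t}(1-S\sin\Delta m\,t),&
P_t(b\to b)&=e^{-\Gamma t}\big(1-S^2\sin^2\tfrac{\Delta m\,t}{2}\big).
\end{align}
The measured difference of the two sine coefficients is $2S=1.37\pm0.14\pm0.06$. The asymmetry has initial slope $S\Delta m\neq0$. By (A), no regular $T$-invariant theory produces the two curves on the left.

How closely can such a theory approach them? Fix $S=0.68$ and $\Delta m=0.77\,\Gamma$, and let $0<\epsilon\le0.01$. Consider all regular $T$-invariant theories with symmetric overlap whose four probabilities stay within $\epsilon$ of (\ref{Bcurves}) for all $t\ge0$. Let $\lambda_*(\epsilon)$ be the infimum of their non-linearity rates.

For $y=\Gamma s\le1$, both survival probabilities in (\ref{Bcurves}) are at least $e^{-y}-y^2/4\ge1-y$. So in any such theory $\delta_a,\delta_b\le\sqrt{\Gamma s+\epsilon}$, and (\ref{ineq}) gives
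\begin{equation}\label{Bbound}
Se^{-\Gamma t}\sin\Delta m\,t-2\epsilon\le\frac{4\lambda}{3\Gamma}\,(\Gamma t+\epsilon)^{3/2}.
\end{equation}
Choose $\Gamma t=12\epsilon$. The left side is then at least $3.5\,\epsilon$, and the right side is at most $62.5\,\epsilon^{3/2}\lambda/\Gamma$. Hence $\lambda_*\ge\Gamma/(18\sqrt\epsilon)$.

For a bound in the other direction we need a closed system that contains the decay products. We use the standard unitary dilation of the Weisskopf--Wigner evolution (see, e.g., \cite{dilation}). A vector is a pair $\psi=(u,\chi)$, where $u\in\mathbb C^2$ describes the meson and $\chi\in L^2(\mathbb R,\mathbb C^2)$ its decay products. Given real symmetric matrices $M$ and $G$, the evolution is
\begin{gather}
i\dot u=Mu+\tfrac12G\,[\chi(0^+)+\chi(0^-)],\qquad \chi(0^+)-\chi(0^-)=-iGu,\nonumber\\
(\partial_t+\partial_x)\chi=0\quad(x\neq0).\label{dil}
\end{gather}
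These equations are solved along characteristics in either direction of time. They conserve the norm, because $\frac{d}{dt}|u|^2=|\chi(0^-)|^2-|\chi(0^+)|^2$. They are also invariant under $t\to-t$ combined with
\begin{equation}
T\big(u,\chi(x)\big)=\big(\bar u,\bar\chi(-x)\big).
\end{equation}
So they define a unitary group whose generator $H$ commutes with $T$. Let $\Pi_0$ project onto the meson, and $\Pi_\pm$ onto the waves supported in $\pm x>0$. Then $T$ exchanges $\Pi_+$ and $\Pi_-$. If $\chi=0$ initially, then for $t>0$ we have $\Pi_-\psi=0$ and $i\dot u=\Lambda u$, where $\Lambda=M-\frac i2G^2$.

For $B$ mesons take $G=\sqrt\Gamma$, $a=(1,0)$, $b=(1,1)/\sqrt2$, and
\[
M=\tfrac12\Delta m\sqrt{1-S^2}\,\sigma_x,\qquad W=\tfrac12\Delta m\,S\,\sigma_y ,
\]
with $W$ acting on the meson alone. The linear Hamiltonian $H+W$ yields (\ref{Bcurves}). It violates $T$, since $TWT^{-1}=-W$. Replace $W$ by
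\begin{equation}
V(\rho)=h\Big(\frac{\|\Pi_+\psi\|-\|\Pi_-\psi\|}{\eta}\Big)\,W,\qquad h(x)=\max\{-1,\min\{x,1\}\},
\end{equation}
with $\eta>0$. Both factors are odd under $T$. So $V'=V$, and $T$ is now a symmetry.

Two rays have unit representatives with $\|\psi-\psi'\|\le\sqrt2\,d$. Between them, $\|\Pi_+\psi\|-\|\Pi_-\psi\|$ changes by at most $\sqrt2\,\|\psi-\psi'\|\le2d$. Hence $L\le2\|W\|/\eta$, and (\ref{3L}) gives $\lambda\le6\|W\|/\eta$.

On the forward orbit of any meson state, $\Pi_-\psi=0$ and $\|\Pi_+\psi\|^2=1-e^{-\Gamma t}$. Put $t_0=\epsilon/\|W\|$ and choose $\eta^2=1-e^{-\Gamma t_0}$. The unit vector $e^{\Gamma t/2}u$ evolves with the Hermitian matrix $M+hW$, where $0\le h\le1$, and $h=1$ for $t\ge t_0$. It therefore stays within $\|W\|t_0=\epsilon$ of the standard solution forever. Every transition probability between meson states is then within $\epsilon$ of its standard value. Finally, $\|W\|=0.2618\,\Gamma$ and $\eta^2\ge3.7\,\epsilon$, so $\lambda\le\Gamma/\sqrt\epsilon$. We have shown:

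\medskip
\noindent{\bf (D)} \emph{No regular $T$-invariant theory reproduces the $B$-meson curves (\ref{Bcurves}). For $0<\epsilon\le0.01$, the non-linearity rate needed to reproduce them to accuracy $\epsilon$ satisfies}
\begin{equation}\label{law}
\frac{\Gamma}{18\sqrt\epsilon}\le\lambda_*(\epsilon)\le\frac{\Gamma}{\sqrt\epsilon}\,.
\end{equation}
\medskip

The situation is different for kaons. Let $\mu_{S,L}=m_{S,L}-\frac i2\Gamma_{S,L}$ and $f_\pm=\frac12(e^{-i\mu_St}\pm e^{-i\mu_Lt})$. The standard curves used to describe the CPLEAR experiment are
\begin{gather}
P_t(K^0\to K^0)=P_t(\bar K^0\to\bar K^0)=|f_+|^2,\nonumber\\
P_t(K^0\to\bar K^0)=r^2|f_-|^2,\qquad P_t(\bar K^0\to K^0)=r^{-2}|f_-|^2,\label{Kcurves}
\end{gather}
with $r\approx0.997$. The difference of the last two is $O(t^2)$, so it passes the test (A). Could a more refined test extract $T$ violation from these curves? We show that it could not, by constructing a $T$-invariant equation that reproduces them on any given interval $[0,t_*]$.

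Take $K^0=(1,0)$ and $\bar K^0=(0,1)$, and use (\ref{dil}) with
\[
\Lambda=\tfrac12(\mu_S+\mu_L)+\nu\sigma_x,\qquad\nu=\tfrac12(\mu_S-\mu_L).
\]
Then $M$ and $G$ are real symmetric, and $G$ is invertible because $G^2$ has eigenvalues $\Gamma_S$ and $\Gamma_L$. For kaons $|\im\nu|\approx0.7|\nu|$. So there are complex numbers $z_1,z_2$ with $|z_1|=r$, $|z_2|=1/r$ and $\im(z_j\nu)=\im\nu$. The curves
\begin{equation}
u^{1}(t)=(f_+,\,z_1f_-),\qquad u^{2}(t)=(z_2f_-,\,f_+)
\end{equation}
have the probabilities (\ref{Kcurves}). We first realize each curve separately, omitting the label $j$.

Let $n(t)=1-|u|^2$. This is the standard probability of having decayed, and $\dot n>0$ on $[0,t_*]$ because the kaon decay matrix is positive definite. Let $F=\dot u+i\Lambda u$ be the force that the non-linearity must supply. At $t=0$ the vector $u$ is real. The only non-zero component of $F(0)$ is $-i(z_j-1)\nu$, which is imaginary by our choice of $z_j$. So $\re\langle u,F\rangle$ vanishes at $t=0$, and
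\[
\gamma:=-\frac{\re\langle u,F\rangle}{n\,|u|^2}
\]
is smooth on $[0,t_*]$. Set $w=i(F+\gamma nu)$. Then $\langle u,w\rangle$ is real, and
\[
C:=\frac{wu^\dagger+uw^\dagger}{|u|^2}-\frac{\langle u,w\rangle\,uu^\dagger}{|u|^4}
\]
is a Hermitian matrix with $Cu=w$. It is real at $t=0$. Hence $C=C_R+nC_I$, where $C_R$ is real, $C_I$ is imaginary, and both are Hermitian and smooth.

Since $\dot n>0$, we can regard $\gamma$, $C_R$ and $C_I$ as Lipschitz functions of $n$, extended as constants beyond $n(t_*)$. For an arbitrary state put $n=1-\Tr\rho\Pi_0$. With $J=\Pi_+-\Pi_-$, define
\begin{equation}\label{VK}
V_j(\rho)=C_R(n)+(\Tr\rho J)\,C_I(n)+i\gamma(n)\,\big(J\rho\Pi_0-\Pi_0\rho J\big).
\end{equation}
This operator is bounded, self-adjoint and Lipschitz in $\rho$. Time reversal changes the signs of $J$, $C_I$ and $i$, so $V_j'=V_j$.

To see that the given curve is an orbit, supplement it with
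\begin{equation}\label{wave}
\chi(x,t)=-iGu(t-x)\,\exp\int_{t-x}^t\gamma|u|^2\,ds\qquad(0<x<t),
\end{equation}
and $\chi=0$ elsewhere. Both $\|\chi\|^2$ and $n(t)$ solve $\dot y=|Gu|^2+2\gamma|u|^2y$ with $y(0)=0$. They are therefore equal, and $\psi=(u,\chi)$ is a unit vector with $\Tr\rho J=n(t)$. On it, (\ref{VK}) gives
\[
-iV_j\psi=\big(-iCu-\gamma nu,\ \gamma|u|^2\chi\big)=\big(F,\ \gamma|u|^2\chi\big).
\]
These are exactly the terms that must be added to the equations for $\dot u$ and $\partial_t\chi$ in (\ref{dil}) to produce $u(t)$ and (\ref{wave}). So $\psi$ solves (\ref{nls}) with $V=V_j$.

It remains to combine $V_1$ and $V_2$. Let $X_j$ be the compact set of states formed by the $j$th orbit for $0\le t\le t_*$ and its image under $T$. The sets $X_1$ and $X_2$ are disjoint. Indeed, the support of $\chi$ reveals $t$ and whether $T$ has been applied. At $t=0$ the two states differ. For $t>0$, the limit of (\ref{wave}) as $x\to t$ is a non-zero multiple of $Gu^j(0)$, and $Gu^1(0)$ and $Gu^2(0)$ are linearly independent. Therefore
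\[
\beta(\rho)=\frac{d(\rho,X_2)}{d(\rho,X_1)+d(\rho,X_2)}
\]
is Lipschitz and unchanged by $T$. The operator $V=\beta V_1+(1-\beta)V_2$ is Lipschitz, satisfies $V'=V$, and agrees with $V_j$ on $X_j$. By uniqueness of solutions, both curves are orbits of the resulting equation. Thus:

\medskip
\noindent{\bf (E)} \emph{On any finite time interval, the four kaon curves (\ref{Kcurves}) are reproduced exactly by a $T$-invariant equation of the form (\ref{nls}), with the Born rule and with $T$-even $K^0$ and $\bar K^0$.}
\medskip

We close this section with two remarks.

1) Statement (E) does not contradict \cite{ashtekar}, whose hypotheses the model violates. It also says nothing about kaon observables other than (\ref{Kcurves}). Through (\ref{ineq}), the kaon curves still exclude all sufficiently small values of $\lambda$. Wolfenstein \cite{wolfenstein} questioned the directness of the CPLEAR test on the different ground that it relies on a width difference.

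2) Equation (\ref{law}) concerns the curves (\ref{Bcurves}) and is not a confidence limit. BaBar obtained $S$ by fitting an assumed time dependence, and did not measure $P_t(b\to b)$. An experimental limit on $\lambda$ would require applying (\ref{ineq}) to time-binned data. Also, the identification of the tagged states with those tested for rests on conditions on the decays, which are analyzed within quantum mechanics in \cite{applebaum}. We have assumed this identification.

\section{Discussion}
\label{s5}

Symmetry and conservation of the overlap are not needed for a direct test of $T$. When they fail in a regular way, they can produce an asymmetry of their own. But its initial slope is odd under reversal of the two states, and so it cancels in $Q_t$. For smooth flows with non-degenerate overlap and for the equations (\ref{nls}), the slope that remains vanishes for all pairs of states exactly when $T$ is a symmetry. The argument of \cite{ashtekar} thereby extends to the non-linear theories that motivated it, provided one uses $B$ mesons in place of the CPLEAR asymmetry.

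Two limitations remain. First, the underlying dynamics must be invertible. An environment with bounded coupling is allowed, but a fundamentally stochastic law or an exactly Markovian dissipative one is not covered. Second, meson transition probabilities known to finite precision cannot exclude every regular $T$-invariant theory. The upper bound in (\ref{law}) shows that no better argument could remove this limitation. The lower bound shows what such a theory must look like: to match the $B$-meson curves within one percentage point, its non-linearity rate must already exceed half the decay rate of the meson. Its departure from linear quantum mechanics would have to be comparable to the weak decay itself, and would have to grow without bound as the precision improves.

\begin{thebibliography}{99}

\bibitem{roberts1} B.~W.~Roberts, Three merry roads to $T$-violation, arXiv:1306.6382.

\bibitem{kabir} P.~K.~Kabir, What is not invariant under time reversal?, Phys. Rev. D \textbf{2}, 540 (1970).

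\bibitem{ashtekar} A.~Ashtekar, A new perspective on $CP$ and $T$ violation, arXiv:1307.1331; see also Stud. Hist. Phil. Mod. Phys. \textbf{52}, 16 (2015).

\bibitem{roberts2} B.~W.~Roberts, Comment on Ashtekar: Generalization of Wigner's principle, Stud. Hist. Phil. Mod. Phys. \textbf{52}, 21 (2015), arXiv:1306.6381.

\bibitem{schwetz} T.~Schwetz and A.~Segarra, Model-independent test of $T$ violation in neutrino oscillations, arXiv:2106.16099.

\bibitem{miyazaki} J.~Miyazaki, K.~Kuroiwa and M.~Murao, Dynamical resource theory of time-reversal symmetry breaking, arXiv:2609.36408.

\bibitem{liu} Z.~Liu, Z.~Du, Y.~Tang, Z.-W.~Liu, J.~Eisert and I.~Roth, Efficient certification of time-reversal symmetry requires entanglement, arXiv:2610.01555.

\bibitem{bargmann} V.~Bargmann, Note on Wigner's theorem on symmetry operations, J. Math. Phys. \textbf{5}, 862 (1964).

\bibitem{kibble} T.~W.~B.~Kibble, Geometrization of quantum mechanics, Commun. Math. Phys. \textbf{65}, 189 (1979).

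\bibitem{weinberg} S.~Weinberg, Testing quantum mechanics, Ann. Phys. \textbf{194}, 336 (1989).

\bibitem{schilling} A.~Ashtekar and T.~A.~Schilling, Geometrical formulation of quantum mechanics, arXiv:gr-qc/9706069.

\bibitem{mielnik} B.~Mielnik, Mobility of nonlinear systems, J. Math. Phys. \textbf{21}, 44 (1980).

\bibitem{fernandes} D.~E.~Fernandes and M.~G.~Silveirinha, Role of time-reversal symmetry in the dynamical response of ``one-way'' nonlinear devices, arXiv:2111.07659.

\bibitem{cplear} A.~Angelopoulos \emph{et al.} (CPLEAR), First direct observation of time-reversal non-invariance in the neutral-kaon system, Phys. Lett. B \textbf{444}, 43 (1998).

\bibitem{lz} G.~L\"uders and B.~Zumino, Some consequences of $TCP$-invariance, Phys. Rev. \textbf{106}, 385 (1957).

\bibitem{banuls} M.~C.~Ba\~nuls and J.~Bernab\'eu, Phys. Lett. B \textbf{464}, 117 (1999).

\bibitem{babar} J.~P.~Lees \emph{et al.} (BaBar), Observation of time reversal violation in the $B^0$ meson system, Phys. Rev. Lett. \textbf{109}, 211801 (2012), arXiv:1207.5832.

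\bibitem{dilation} J.~Derezi\'nski and W.~De~Roeck, Extended weak coupling limit for Friedrichs Hamiltonians, arXiv:math-ph/0604058.

\bibitem{wolfenstein} L.~Wolfenstein, Phys. Rev. Lett. \textbf{83}, 911 (1999); Int. J. Mod. Phys. E \textbf{8}, 501 (1999).

\bibitem{applebaum} E.~Applebaum, A.~Efrati, Y.~Grossman, Y.~Nir and Y.~Soreq, Subtleties in the BaBar measurement of time-reversal violation, arXiv:1312.4164.

\end{thebibliography}

\end{document}
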